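\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\pal}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\ve}{\epsilon}
\newcommand{\ld}{\Lambda}
\newcommand{\cD}{\mathcal D}
\newcommand{\bD}{\bar{\mathcal D}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\be}{\mathbf e}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{The Extended Non-Abelian Toda Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
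We prove that a bigraded Toda Lax operator with matrix coefficients has a local logarithm. This gives an extension of the non-abelian Toda hierarchy by local logarithmic flows, for every matrix size and every bidegree. The flows commute, are Hamiltonian, and admit a tau function. We also prove that the extension is complete: up to constant conjugations and a constant shift of the Lax operator, its flows span all local symmetries of the first equation. As an application we classify the symmetries of the non-abelian Toda lattice itself.
\end{abstract}

\section{Introduction}

The non-abelian Toda lattice \cite{BMRL}
\begin{equation}\label{lattice}
\dot v_s=U_{s+1}-U_s,\qquad \dot U_s=v_sU_s-U_sv_{s-1},\qquad s\in\Z,
\end{equation}
is an integrable system for $N\times N$ matrices. For $N=1$ it is the classical Toda lattice. When $s$ is replaced by a continuous variable $x=s\ve$, it becomes the Lax equation $\dot L=[\ld+v,L]$ with $L=\ld+v+U\ld^{-1}$ and $\ld=e^{\ve\pal_x}$. We study this interpolated equation and, more generally, the flows of the bigraded operator
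\begin{equation}\label{L}
L=\ld^k+u_{k-1}\ld^{k-1}+\dots+u_{-m}\ld^{-m},\qquad k,m\ge1,
\end{equation}
whose coefficients are $N\times N$ matrices.

In the scalar case interpolation produces a new series of flows, the logarithmic ones. For $k=m=1$ they were defined by Getzler \cite{G} and Zhang \cite{Z} through a bihamiltonian recursion. Carlet, Dubrovin and Zhang \cite{CDZ} found their Lax form and the tau function of the resulting extended Toda hierarchy, which governs the Gromov--Witten invariants of $CP^1$ \cite{DZ2}. Their basic theorem says that $\log L$ is {\it local}: its coefficients are series in $\ve$ of differential polynomials in the fields. Carlet \cite{Ca} proved the same for all scalar operators (\ref{L}). Later work treats Hirota equations and orbifolds \cite{CL}, the hierarchy of type $D$ \cite{CM}, and genus zero Hurwitz spaces \cite{Hur}. All these hierarchies are attached to Frobenius manifolds.

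For matrix coefficients the closest work is that of Li and He \cite{LH1}; see also \cite{LH2} for a commutative matrix algebra. They define logarithmic flows for $k=m=1$ by conjugating $\ve\pal_x$ with dressing operators, and study their bilinear equations, Hamiltonian structures and tau functions. To our knowledge two questions have remained open. The first is whether these flows are local, that is, whether they are evolutionary PDEs for the coefficients of $L$. The scalar proof does not answer it. That proof uses the fact that the residue of a commutator is a total difference, which for matrices holds only under the trace. It also uses a gauge transformation that does not preserve locality for $N>1$. The second question is whether any further flows are missing. For $k=m=N=1$ completeness is asserted in the Introduction of \cite{CDZ}, with a reference to the methods of \cite{DZ1}. Those methods start from a dispersionless limit of hydrodynamic type, which the matrix equations do not have.

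We answer both questions for all $k,m,N$. In Section 2 we prove that $\log L$ is local by inverting an exponential map, and construct $k+m$ series of commuting local flows. Sections 3 and 4 give their Hamiltonian form and tau function. For $N=1$ these three sections recover the corresponding results of \cite{CDZ,Ca}. In Section 5 we prove that the flows, together with $L\mapsto[C,L]$ and the shift of $L$ by a constant, span all local symmetries of the first equation. The symmetries may depend on the individual matrix entries; no invariance or Hamiltonian property is assumed. In the last Section we classify the symmetries of the lattice (\ref{lattice}), and show that the second Poisson bracket of the scalar theory has no local extension to $N>1$.

\section{Formulation of the extended non-abelian Toda hierarchy}

Write $u_{-m}=e^u$. The differential of the matrix exponential,
$$
\Phi_u(a)=\int_0^1e^{tu}\,a\,e^{(1-t)u}\,dt,
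$$
is invertible exactly when no two eigenvalues of $u$ differ by a nonzero element of $2\pi i\Z$. Let $\cU\subset\Mat_N$ be the set of such $u$. It is the complement of the zero set of an entire function, so it is open and connected. It contains all scalar matrices.

Let $\cR$ be the ring of series $\sum_{d\ge0}\ve^df_d$ of the following kind. Each $f_d$ is a polynomial in the entries of $u_j$, $j>-m$, and of the $x$-derivatives of these matrices and of $u$. Its coefficients are holomorphic in $u\in\cU$, and each of its monomials contains $d$ derivatives in total. We call $d$ the differential degree, and put $\cM=\Mat_N(\cR)$. The operators $D=\ve\pal_x$ and $\ld^s=e^{sD}$, $s\in\C$, act on $\cR$, and $\ker D=\C$. The operator $\cB=D/(\ld-1)$ is an invertible power series in $D$.

A {\it local vector field} is an evolutionary derivation $X$ of $\cR$. Since $\Phi_u$ is invertible, to give $X$ is to give an arbitrary expression
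$$
X(L)=\sum_{j=-m}^{k-1}X(u_j)\ld^j,\qquad X(u_j)\in\cM .
$$
Examples are $D$, the field $\be$ with $\be(L)=1$, and the fields $\ad C:L\mapsto[C,L]$ for constant $C\in\Mat_N$.

In products of operators we treat $D$ and $\ld^s$ as independent commuting symbols, with $[D,f]=D(f)$ and $\ld^sf=\ld^s(f)\ld^s$. For $B=\sum_{j\in\Z}B_j\ld^j$ we put $B_+=\sum_{j\ge0}B_j\ld^j$, $B_-=B-B_+$ and $\res B=B_0$.

We first define an exponential map. The construction is similar to the one for pseudodifferential symbols in \cite{KZ}. Let $\sigma=\pm1$ and $y\in\cM[[\ld^{-\sigma}]]$. Give the term $\ve^df_d\ld^j$ the {\it weight} $d+|j|$, and let $y_r$ be the part of $y$ of weight $r$. Consider the equation
\begin{equation}\label{ode}
\frac{dG_s}{ds}=G_s\,\ld^{\sigma s}y\ld^{-\sigma s},\qquad G_0=1 .
\end{equation}
Moving a power of $\ld$ past a coefficient changes it only by terms of higher weight. So (\ref{ode}) is solved uniquely by induction on the weight, with coefficients holomorphic in $(s,u)\in\C\times\cU$. The part of $G_s$ of weight zero is $e^{sy_0}$, and the part of weight $r\ge1$ is
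\begin{equation}\label{triang}
\int_0^se^{ty_0}\,y_r\,e^{(s-t)y_0}\,dt+(\text{terms depending only on }y_0,\dots,y_{r-1}).
\end{equation}
In this integral the exponentials multiply the coefficients of $y_r$. We set
$$
F_s=\exp s(\sigma D+y):=G_s\ld^{\sigma s}.
$$
With the rule $d\ld^s/ds=\ld^sD$, equation (\ref{ode}) reads $dF_s/ds=F_s(\sigma D+y)$. Uniqueness of solutions gives $F_sF_t=F_{s+t}$. Differentiating at $s=0$ shows that $F_t$ commutes with $\sigma D+y$. Finally, let $\delta=X-\ad B$, where $X$ is a local vector field and $B\in\cM[[\ld^{-\sigma}]]$. Then
\begin{equation}\label{duhamel}
\delta F_s=\int_0^sF_t\;\delta(\sigma D+y)\;F_{s-t}\,dt ,
\end{equation}
because both sides vanish at $s=0$ and solve $dZ/ds=Z(\sigma D+y)+F_s\,\delta(\sigma D+y)$.

\begin{theorem}\label{t-log}
There are unique operators
$$
\cD=D+\sum_{j\ge1}a_j\ld^{-j},\qquad \bD=-D+\sum_{j\ge0}b_j\ld^j
$$
with $a_j,b_j\in\cM$ and $b_0=u/m+O(\ve)$ such that
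\begin{equation}\label{explog}
\exp(k\cD)=L=\exp(m\bD).
\end{equation}
\end{theorem}

\begin{proof}
For $\cD$ take $\sigma=1$ and $y\in\ld^{-1}\cM[[\ld^{-1}]]$. Then $G_s-1$ lies in the same space, and we must solve $G_k=L\ld^{-k}$. Here $y_0=0$, so the integral in (\ref{triang}) equals $ky_r$. This determines $y_r$ from $y_1,\dots,y_{r-1}$.

For $\bD$ take $\sigma=-1$ and $y_0=u/m$. We must solve $G_m=L\ld^m$. In weight zero both sides equal $e^u$. The integral in (\ref{triang}) equals $m\Phi_u(y_r)$. Since $\Phi_u^{-1}$ is holomorphic on $\cU$, each $y_r$ is again determined uniquely and has coefficients in $\cM$.
\end{proof}

We define the powers and the logarithm of $L$ by
$$
L^s=\exp(sk\cD),\qquad \bar L^s=\exp(sm\bD),\qquad \log L=\tfrac12(\cD+\bD).
$$
For integer $s\ge0$ both powers are the usual ones. By uniqueness, these operators are equivariant under constant conjugations, and on diagonal fields they are computed entry by entry from the case $N=1$.

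\medskip\noindent{\bf Remark.} For $N=1$ the logarithms obtained by dressing satisfy (\ref{explog}), as Carlet observed \cite[Section 2]{Ca}. Hence our $\log L$ agrees with that of \cite{CDZ,Ca}. The domain $\cU$ cannot be enlarged in general: for $k=m=1$ we have $b_1=\Phi_u^{-1}(u_0)+O(\ve)$.

\begin{lemma}\label{l-evol}
{\rm(i)} If $X(L)=[B,L]$ with $B\in\cM[[\ld^{-1}]]$, then $X(\cD)=[B,\cD]$ and $X(L^s)=[B,L^s]$. If instead $B\in\cM[[\ld]]$, the same holds for $\bD$ and $\bar L^s$.

{\rm(ii)} We have $\be(\cD)=L^{-1}/k$, $\be(\bD)=\bar L^{-1}/m$, $\be(L^s)=sL^{s-1}$ and $\be(\bar L^s)=s\bar L^{s-1}$.
\end{lemma}

\begin{proof}
Formula (\ref{duhamel}) gives
\begin{equation}\label{duh2}
\delta L^s=k\int_0^sL^t\,\delta\cD\,L^{s-t}dt,\qquad
\delta\bar L^s=m\int_0^s\bar L^t\,\delta\bD\,\bar L^{s-t}dt .
\end{equation}
For $s=1$ the right hand sides are injective functions of $\delta\cD$ and $\delta\bD$, since they act on the part of lowest weight by $k$ and by $m\Phi_u$. For (i) take $\delta=X-\ad B$, so that $\delta L=0$. For (ii) note that $L^{-1}/k$ and $\bar L^{-1}/m$ are both mapped to $1=\be(L)$. The formulae for the powers then follow from (\ref{duh2}).
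\end{proof}

Put $\kappa=\frac1k+\frac1m$, $c_0=0$, $c_q=1+\frac12+\dots+\frac1q$, and $(s)_{q+1}=s(s+1)\cdots(s+q)$. For $-m\le\al\le k-1$ and $q\ge0$ let
\begin{equation}\label{K}
K_{\al,q}=\begin{cases}
L^{q+\al/k}\big/(\al/k)_{q+1},&\al>0,\\[2pt]
L^q\,(2\log L-\kappa c_q)\big/q!,&\al=0,\\[2pt]
\bar L^{q-\al/m}\big/(-\al/m)_{q+1},&\al<0 .
\end{cases}
\end{equation}
We abbreviate pairs $(\al,q)$ by $I,J$.

\medskip\noindent{\bf Definition.} The {\it extended non-abelian Toda hierarchy} of bidegree $(k,m)$ is the system
\begin{equation}\label{flows}
\pal_IL:=\frac{\pal L}{\pal t^I}=[(K_I)_+,L].
\end{equation}

For $N=1$ this is the hierarchy of \cite{CDZ,Ca}, up to labelling and normalization. We have absorbed a factor $\ve^{-1}$ into the times, because for $N>1$ the right hand sides are not divisible by $\ve$.

\begin{theorem}\label{t-flows}
The $\pal_I$ are pairwise commuting local vector fields, and
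\begin{equation}\label{zs}
\pal_J(K_I)_+-\pal_I(K_J)_++[(K_I)_+,(K_J)_+]=0 .
\end{equation}
Moreover $\pal_{0,0}=D$ and, with $\pal_{\al,-1}=0$,
\begin{equation}\label{lower}
[\be,\pal_{\al,q}]=\pal_{\al,q-1}.
\end{equation}
\end{theorem}

\begin{proof}
Write $K_I=Y_I-\bar Y_I$, where $(Y_I,\bar Y_I)$ is $(K_I,0)$ for $\al>0$, is $(0,-K_I)$ for $\al<0$, and
$$
Y_{0,q}=L^q(\cD-\kappa c_q)/q!,\qquad \bar Y_{0,q}=-L^q\bD/q! .
$$
Put $f_{0,q}=L^q/q!$, and $f_{\al,q}=0$ for $\al\ne0$. Then
\begin{equation}\label{split}
Y_I\in f_ID+\cM((\ld^{-1})),\qquad \bar Y_I\in f_ID+\cM((\ld)).
\end{equation}
The $Y_I$ commute with each other and with $L$, and so do the $\bar Y_I$. Hence $[K_I,L]=0$. Therefore $[(K_I)_+,L]=-[(K_I)_-,L]$ contains only the powers $\ld^{-m},\dots,\ld^{k-1}$, and $\pal_I$ is a local vector field.

The operator
$$
A_I=Y_I-(K_I)_-=\bar Y_I+(K_I)_+
$$
contains finitely many powers of $\ld$, since the first expression bounds them from above and the second from below. It satisfies $\pal_IL=[A_I,L]$. Let
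$$
\Theta=\pal_JA_I-\pal_IA_J+[A_I,A_J].
$$
By Lemma \ref{l-evol},
\begin{equation}\label{dY}
\pal_JY_I=-[(K_J)_-,Y_I],\qquad \pal_J\bar Y_I=[(K_J)_+,\bar Y_I].
\end{equation}
If we use the first expression for $A_I$ and $A_J$, all terms containing $Y_I$ or $Y_J$ cancel, and
$$
\Theta=-\pal_J(K_I)_-+\pal_I(K_J)_-+[(K_I)_-,(K_J)_-].
$$
If we use the second, we find that $\Theta$ is the left hand side of (\ref{zs}). Thus $\Theta$ contains only negative powers of $\ld$, and also only nonnegative ones. So $\Theta=0$. This proves (\ref{zs}) and $[\pal_J,\pal_I]L=[\Theta,L]=0$.

We have $A_{0,0}=D$. Finally, $[\be,\pal_I]L=[(\be K_I)_+,L]$, and Lemma \ref{l-evol} gives $\be K_{\al,q}=K_{\al,q-1}$ for $q\ge1$. For $q=0$ the operator $(\be K_{\al,0})_+$ is zero or a multiple of a power of $\bar L$, so it commutes with $L$.
\end{proof}

Let us write out the first nontrivial logarithmic flow for $L=\ld+v+U\ld^{-1}$, $U=e^u$. Put $f^\pm=\ld^{\pm1}(f)$, $a=a_1$ and $w=b_0$. Then $a=\cB(v)$, and $w$ is determined by $\exp(w-D)=U\ld^{-1}$. In other words $U$ is the ordered exponential of $w/\ve$ over the interval $[x-\ve,x]$, and $D(U)=wU-Uw^-$. From
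$$
A_{0,1}=LD+a^+-2(\ld+v)-Uw^-\ld^{-1}
$$
we obtain
\begin{align*}
\pal_{0,1}v&=vD(v)+[a^+,v]+(w^+-2)U^+-U(w^--2),\\
\pal_{0,1}U&=\big(a^++v(w-2)\big)U-U\big(a^-+(w^--2)v^-\big).
\end{align*}
For $N=1$ this is the $t^{1,1}$-flow of \cite{CDZ}.

\section{Hamiltonian structure of the hierarchy}

A local functional is a class $\int f\,dx\in\cR/D\cR$. Put $\Tr B=\int\tr\res B\,dx$. For $f,g\in\cM$ and $s\in\C$,
$$
\tr\,[f\ld^s,g\ld^{-s}]=(\ld^s-1)\tr\big(g\,\ld^{-s}(f)\big).
$$
The right hand side lies in $D\cR$, with a primitive that is holomorphic in $s$. Hence $\Tr$ vanishes on commutators, also under the integrals (\ref{duh2}).

A gradient of a local functional $F$ is an operator $dF$ such that $X(F)=\Tr(dF\,X(L))$ for all local vector fields $X$. We use the standard first Poisson bracket (see \cite{Ca} for $N=1$, and \cite{Ku,CW} for non-abelian lattices)
\begin{equation}\label{pb}
\{F,H\}=\Tr L\big([dF_+,dH_+]-[dF_-,dH_-]\big).
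\end{equation}
It is the Lie--Poisson bracket associated with the splitting $B=B_++B_-$ into two subalgebras. Its Hamiltonian vector fields
\begin{equation}\label{hvf}
X_H(L)=[dH_+,L]_{\le0}-[dH_-,L]_{>0}
\end{equation}
are tangent to the space of operators (\ref{L}); the subscripts select powers of $\ld$. A gradient is defined up to terms with $\ld^j$, $j>m$ or $j\le-k$, and these do not affect (\ref{hvf}).

\begin{theorem}\label{t-ham}
The flow $\pal_{\al,q}$ is Hamiltonian with respect to (\ref{pb}), with Hamiltonian $H_{\al,q}=\Tr K_{\al,q+1}$. All functionals $\Tr K_I$ are conserved by all flows. In particular the Hamiltonians are in involution.
\end{theorem}

\begin{proof}
Let $\delta$ be a local vector field and $s\in\frac1k\Z$. From (\ref{duh2}) we get
$$
\delta\Tr L^s=sk\Tr(L^s\delta\cD),\qquad \Tr(L^{s-1}\delta L)=k\Tr(L^s\delta\cD).
$$
The same holds for $\bar L$, $\bD$ and $m$. Thus $sL^{s-1}$ and $s\bar L^{s-1}$ are gradients of $\Tr L^s$ and $\Tr\bar L^s$, and
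$$
\Tr\big(L^{q+1}\,\delta(2\log L)\big)=\kappa\Tr(L^q\delta L),\qquad q\ge0 .
$$
Since $\log L$ commutes with $L$, it follows that
$$
\delta\Tr K_{0,q+1}=\frac1{q!}\Tr\Big(L^q\Big(2\log L-\kappa c_{q+1}+\frac{\kappa}{q+1}\Big)\delta L\Big)=\Tr(K_{0,q}\,\delta L).
$$
So $K_I$ is a gradient of $H_I$ in all cases. Substituting it in (\ref{hvf}) and using $[K_I,L]=0$ gives (\ref{flows}).

By (\ref{dY}), $\pal_JK_I=-[(K_J)_-,Y_I]-[(K_J)_+,\bar Y_I]$. Only the terms $f_ID$ in (\ref{split}) can contribute to the trace. Together they give $-[K_J,f_ID]=f_ID(K_J)$. Hence
$$
\pal_J\Tr K_I=\Tr\big(f_ID(K_J)\big)=-\Tr\big(D(f_I)K_J\big).
$$
This is zero unless $I=(0,q)$ with $q\ge1$. In that case it equals
$$
-\frac{1}{(q-1)!}\Tr\big(L^{q-1}K_J\,D(L)\big).
$$
The operator $L^{q-1}K_J$ is a linear combination of the operators (\ref{K}), so it is a gradient of a local functional $H$. The last trace is therefore $D(H)=0$.
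\end{proof}

\section{Tau functions for the hierarchy}

We follow the scheme of \cite{CDZ}, with the densities $h_I=\tr\res K_I$.

\begin{theorem}\label{t-tau}
We have $\pal_Jh_I=\pal_Ih_J$. There are elements $\Omega_{I;J}=\Omega_{J;I}$ of $\cR$ such that
\begin{equation}\label{omega}
(\ld-1)\Omega_{I;J}=\pal_Jh_I,\qquad \Omega_{I;0,0}=\cB(h_I),
\end{equation}
and $\pal_{J'}\Omega_{I;J}$ is symmetric in $I,J,J'$.
\end{theorem}

\begin{proof}
The residue of $[(K_I)_+,(K_J)_+]$ is the matrix commutator $[\res K_I,\res K_J]$. So the first claim follows by applying $\tr\res$ to (\ref{zs}). By Theorem \ref{t-ham}, $\pal_Jh_I$ lies in $D\cR=(\ld-1)\cR$. Hence the first equation of (\ref{omega}) defines $\Omega_{I;J}$ up to a constant. We choose the constants symmetrically and in accordance with the second equation, which is possible because $\pal_{0,0}=D$.

Since the flows commute, $\pal_{J'}\Omega_{I;J}-\pal_J\Omega_{I;J'}$ is annihilated by $\ld-1$, and so is a constant. If $L$ has constant scalar coefficients, then so do all $K_I$, and all flows vanish at $L$. The constant is therefore zero.
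\end{proof}

By a solution of the hierarchy we mean a formal power series in the times and in $\ve$, with coefficients smooth on an interval of the $x$-axis, such that the leading term of $u$ takes values in $\cU$. By Theorem \ref{t-flows} there is a unique solution for any such initial data. It depends on $x$ and $t^{0,0}$ through $x+\ve t^{0,0}$. Theorem \ref{t-tau} allows us to apply the Poincar\'e lemma twice, in this variable and the remaining times. This justifies the following definition.

\medskip\noindent{\bf Definition.} A {\it tau function} of a solution is given by a series $\ve^2\log\tau$ of the same type such that
$$
\pal_I\pal_J\log\tau=\Omega_{I;J},\qquad \pal_{0,0}\log\tau=D\log\tau .
$$

Once the $\Omega_{I;J}$ are fixed, $\log\tau$ is unique up to an affine function of $x+\ve t^{0,0}$ and the other times.

\begin{cor}
We have $h_I=(\ld-1)\pal_I\log\tau$. In particular
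$$
\tr u_0=\pal_{-m,0}\log\frac{\tau(x+\ve)}{\tau(x)},\qquad
\det u_{-m}=\frac{\tau(x+\ve)\,\tau(x-m\ve)}{\tau(x)\,\tau(x+\ve-m\ve)} .
$$
\end{cor}

\begin{proof}
Apply $\cB^{-1}$ to $\cB(h_I)=D\pal_I\log\tau$, and note that $h_{-m,0}=\tr u_0$. The lowest coefficient of $[\bD,L]=0$ is $D(u_{-m})=b_0u_{-m}-u_{-m}\ld^{-m}(b_0)$. It gives $D\tr u=(1-\ld^{-m})h_{0,0}$. Since $b_0=u/m+O(\ve)$, we get
$$
\tr u=\frac{1-\ld^{-m}}{D}\,h_{0,0}=(1-\ld^{-m})(\ld-1)\log\tau .\qedhere
$$
\end{proof}

\section{Completeness of the hierarchy}

Let $T$ be the first flow,
\begin{equation}\label{T}
T(L)=[(L^{1/k})_+,L]=[\ld+\rho,L],\qquad \rho=(1+\ld+\dots+\ld^{k-1})^{-1}(u_{k-1}).
\end{equation}
It equals $\pal_{1,0}/k$ if $k>1$, and $\pal_{-m,0}$ if $k=1$. For $k=m=1$ it is the interpolation of (\ref{lattice}). A {\it symmetry} is a local vector field that commutes with $T$.

\begin{theorem}\label{t-complete}
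For all $k,m,N$ the space of symmetries is
$$
\bigoplus_{\al=-m}^{k-1}\ \bigoplus_{q\ge0}\C\,\pal_{\al,q}\ \oplus\ \C\,\be\ \oplus\ \{\ad C:\ C\in\mathfrak{sl}_N\}.
$$
\end{theorem}

The listed fields are symmetries by Theorem \ref{t-flows} and by equivariance. For the converse we first treat $N=1$. We then reduce the general case to it by expanding around a constant scalar operator.

Put $n=k+m$. A scalar Laurent polynomial $\lm(z)=z^k+\sum_{j=-m}^{k-1}\lm_jz^j$ with $\lm_{-m}\ne0$ has $n$ critical points $z_1,\dots,z_n\in\C^*$. We fix as a {\it base point} an operator $\lm(\ld)$ such that at every critical point
\begin{equation}\label{generic}
\lm''\ne0,\qquad z\lm'''+2\lm''\ne0,\qquad\text{and, if }k=1,\quad z\lm''\ne1 .
\end{equation}
Such $\lm$ exist. Indeed, put $x_j=\lm_jz^j$ and $x_k=z^k$. Then $z\lm'=\sum jx_j$, and the three conditions fail on the zero sets of the linear forms
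$$
\sum j(j-1)x_j,\qquad \sum j^2(j-1)x_j,\qquad \sum j(j-1)x_j-x_1 .
$$
The coefficients of $x_1$ and $x_{-1}$ show that none of these is proportional to $\sum jx_j$. So for fixed $z$ the bad $\lm$ form a set of codimension at least two. As $z$ varies they form a set of codimension at least one.

\begin{lemma}\label{l-scalar}
Theorem \ref{t-complete} holds for $N=1$.
\end{lemma}

\begin{proof}
In this proof $\lm(z)=z^k+\sum u_jz^j$ varies near the base point. Identities proved there hold everywhere by analytic continuation. The critical values $r^i=\lm(z_i)$ are local coordinates, since their Jacobian matrix is $(z_i^j)_{-m\le j<k}$. Write $\nabla_j=\pal/\pal r^j$ and $r^j_q=D^qr^j$. Then $\be=\sum_j\nabla_j$, and
$$
\nabla_i\lm(z)=\frac{z\lm'(z)}{(z-z_i)\,z_i\lm''(z_i)},\qquad
\nabla_iz_i=-\left.\frac{z\lm'''+2\lm''}{2z(\lm'')^2}\right|_{z=z_i}\ne0 .
$$
For a finite difference operator $A$ with leading symbol $A(z)$, the flow $[A,L]$ starts in differential degree one, with $r^i\mapsto z_iA'(z_i)r^i_1$. In particular the leading part $T^0$ of $T$ is $r^i\mapsto z_ir^i_1$.

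Let $Y$ be the nonzero component of a symmetry of lowest differential degree $d$. It commutes with $T^0$. For $Y^i=Y(r^i)$ this means
\begin{equation}\label{hyd}
(T^0-z_iD)(Y^i)=r^i_1\sum_j(\nabla_jz_i)\,Y^j .
\end{equation}

{\it The case $d=0$.} Equation (\ref{hyd}) gives $\nabla_jY^i=0$ for $j\ne i$, and $Y(z_i)=0$. So $Y$ annihilates $z\lm'=kz^{-m}\prod(z-z_i)$, and $Y=f\be$ for a function $f$. Now $f=Y^i$ for every $i$, and $n\ge2$. Hence $f$ is constant.

{\it If $d\ge1$, then $d=1$.} Let $\nu\ge1$ be the least polynomial degree in the variables $r^j_q$, $q\ge1$, that occurs in $Y^1,\dots,Y^n$. Let $W^i$ be the part of $Y^i$ of that degree. The terms of polynomial degree $\nu$ in (\ref{hyd}) give
$$
\sum_{j\ne i}\sum_{q\ge1}(z_j-z_i)\,r^j_{q+1}\frac{\pal W^i}{\pal r^j_q}=0 .
$$
Looking at the highest derivative of each $r^j$, we see that $W^i$ contains derivatives of $r^i$ only.

Choose $i$ with $W=W^i\ne0$, and write $r_q=r^i_q$. Set $r^j_q=0$ for $j\ne i$, $q\ge1$. This is compatible with $D$ and $T^0$, and it makes $W^j$ vanish for $j\ne i$. The derivation $T^0-z_iD$ now annihilates functions of $r^1,\dots,r^n$, and sends $r_q$ to $D^q(z_ir_1)-z_ir_{q+1}$. The terms of polynomial degree $\nu+1$ in (\ref{hyd}), divided by $\nabla_iz_i$, give
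$$
\sum_{q\ge1}\sum_{l=1}^q\binom ql r_l\,r_{q+1-l}\frac{\pal W}{\pal r_q}=r_1W .
$$
The operator on the left is $r_1E$ plus an operator that preserves the degree in $r_1$, where
$$
E=r_1\frac{\pal}{\pal r_1}+\sum_{q\ge2}(q+1)\,r_q\frac{\pal}{\pal r_q}.
$$
So the part of $W$ of highest degree in $r_1$ is an eigenvector of $E$ with eigenvalue $1$. The only such monomial is $r_1$. Hence $d=1$.

{\it The case $d=1$.} By the above, $Y^i=\mu_ir^i_1$. Then (\ref{hyd}) becomes Tsarev's system \cite{Ts}
\begin{equation}\label{tsarev}
(z_j-z_i)\nabla_j\mu_i=(\mu_j-\mu_i)\nabla_jz_i,\qquad j\ne i .
\end{equation}
Let $V$ be the space of local vector fields of differential degree one that commute with $T^0$. The operator $[\be,\cdot\,]$ acts on $V$. It is locally nilpotent, because the coefficients are polynomial in $u_0$. On its kernel we have $\sum_j\nabla_j\mu_i=0$. Together with (\ref{tsarev}), this expresses all first derivatives of the $\mu_i$ linearly through $\mu_1,\dots,\mu_n$. So the kernel has dimension at most $n$.

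The leading parts of the $n$ flows $\pal_{\al,0}$ lie in this kernel. They have $\mu_i=g_\al(z_i)$, where $g_0=1$, $g_\al$ is a polynomial in $z$ of degree exactly $\al$ for $\al>0$, and $g_\al$ is a polynomial in $z^{-1}$ of degree exactly $-\al$ for $\al<0$. The $g_\al$ form a basis of the span of $z^{-m},\dots,z^{k-1}$. By the Vandermonde determinant these leading parts are independent, so they form a basis of the kernel. By (\ref{lower}) and induction on the order of nilpotency, the leading parts of all $\pal_{\al,q}$ form a basis of $V$.

Given a symmetry, we can therefore remove its components of differential degrees $0$ and $1$ by subtracting a unique finite combination of $\be$ and the $\pal_{\al,q}$. The remainder is zero, since a lowest component of degree $d\ge2$ is impossible.
\end{proof}

Now let $N$ be arbitrary. We use the symbolic method, see \cite{MNW}; for its use on free associative algebras see \cite{OW,NW}. Write
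$$
L=\lm(\ld)+\ell,\qquad \ell=\sum_{j=-m}^{k-1}\ell_j\ld^j .
$$
A local vector field has a Taylor expansion $X=X_0+X_1+\dots$ at the base point, where $X_d$ has degree $d$ in the $\ell_j$ and their derivatives. Since $\cU$ is connected, the expansion determines $X$. In turn, $X_d$ is determined by its {\it symbol}, the value of its polarization on arguments $e^{p_1x/\ve}\ell^{(1)},\dots,e^{p_dx/\ve}\ell^{(d)}$ with constant $\ell^{(1)},\dots,\ell^{(d)}$. After the exponential factor is dropped, the symbol is a formal power series in $p_1,\dots,p_d$.

By (\ref{T}) we have $T=T_1+T_2$, where
$$
T_1\ell=[\ld,\ell]+[\varrho,\lm(\ld)],\quad T_2(\ell)=[\varrho,\ell],\quad
\varrho=(1+\dots+\ld^{k-1})^{-1}(\ell_{k-1}).
$$
Identify $e^{px/\ve}\sum\ell_j\ld^j$ with the matrix Laurent polynomial $\ell(z)=\sum\ell_jz^j$. Then
$$
(T_1\ell)(z)=(e^p-1)z\,\ell(z)-\varrho\,\Delta(z),\qquad \varrho=\frac{e^p-1}{e^{kp}-1}\,\ell_{k-1},
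$$
where $\Delta(z)=\lm(ze^p)-\lm(z)$. Since $\Delta/p=z\lm'+O(p)$, the equation $\Delta=0$ has $n$ simple roots $y_i=z_i+O(p)$ in $\C[[p]]$. The matrices $\varphi_i=\ell(y_i)$ are linear coordinates over $\C[[p]]$, and they diagonalize $T_1$:
$$
T_1:\ \varphi_i\mapsto\omega_i(p)\varphi_i,\qquad \omega_i=(e^p-1)y_i=z_ip+O(p^2).
$$
The inverse change of coordinates, and the resulting formula for $\varrho$, are
\begin{equation}\label{eta}
\ell(z)=\sum_i\frac{\varphi_i\,\Delta(z)}{(z-y_i)\Delta'(y_i)},\qquad
\varrho=\sum_i\eta_i\varphi_i,\qquad \eta_i=\frac{e^p-1}{\Delta'(y_i)} .
\end{equation}
Note that $\eta_i(0)=1/(z_i\lm''(z_i))\ne0$.

\begin{lemma}\label{l-rigid}
A symmetry with $X_0=X_1=0$ is zero.
\end{lemma}

\begin{proof}
Otherwise the first nonzero term $X_d$ has $d\ge2$ and commutes with $T_1$. In the coordinates $\varphi_i$, each component of its symbol is annihilated by a series
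$$
\omega_i(p_1+\dots+p_d)-\omega_{i_1}(p_1)-\dots-\omega_{i_d}(p_d).
$$
So one of these series is zero. Differentiating it in $p_1$ and $p_2$ gives $\omega_i''=0$, that is, $y_i=z_ip/(e^p-1)$. But $\Delta(y_i)=0$ shows that $y_i$ is algebraic over $\C(e^p)$. Then $p$ is algebraic over $\C(e^p)$, which is false.
\end{proof}

\begin{lemma}\label{l-linear}
Let $X$ be a symmetry. Then $X_0$ is a constant multiple of $\be$. If $X_0=0$, then $X_1$ has the form
$$
\varphi_i\mapsto[C,\varphi_i]+\theta_i(p)\varphi_i,\qquad i=1,\dots,n,
$$
with one constant matrix $C$ and scalar series $\theta_i\in\C[[p]]$.
\end{lemma}

\begin{proof}
For a constant operator $\xi=\sum_{j=-m}^{k-1}\xi_j\ld^j$, let $S_\xi$ be the derivative of $T_2$ along $\xi$:
$$
S_\xi\ell=\tfrac1k[\xi_{k-1},\ell]+[\varrho,\xi].
$$
By (\ref{eta}), its diagonal blocks in the coordinates $\varphi_i$ act on $a\in\Mat_N$ by
\begin{equation}\label{S}
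S^i_\xi\,a=\tfrac1k[\xi_{k-1},a]+\eta_i\big(a\,\xi(y_i)-\xi(y_ie^p)\,a\big).
\end{equation}
We will use the fact that the commutator of $T_1$ with any linear operator has zero diagonal blocks.

{\it The constant term.} Put $\xi=X_0$. The linear part of the equation $[X,T]=0$ is
\begin{equation}\label{deg1}
S_\xi=X_1T_1-T_1X_1 .
\end{equation}
At $p=0$ we have $T_1=0$. Hence $[\xi_{k-1},\ell]+[\ell_{k-1},\xi]=0$ for all constant $\ell$. Taking $\ell=a\ld^{-1}$ shows that $\xi_{k-1}$ is scalar. Taking $\ell_{k-1}$ arbitrary then shows that all $\xi_j$ are scalar. The diagonal blocks of (\ref{deg1}) now give $\xi(y_ie^p)=\xi(y_i)$, so $\xi'(z_i)=0$ for all $i$. The polynomial $z^{m+1}\xi'(z)$ has degree less than $n$, so it vanishes. This proves the first claim.

{\it The linear term at $p=0$.} Let $X_0=0$. The $\omega_i$ are distinct, so by (\ref{deg1}) the operator $X_1$ is block diagonal, with blocks $M_i(p)\in\mathrm{End}(\Mat_N)[[p]]$. Differentiate the quadratic part of $[X,T]=0$ along a constant $\xi$. Since $T_1\xi=0$, we get
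$$
X_1S_\xi-S_\xi X_1=S_{X_1\xi}+T_1Z_\xi-Z_\xi T_1,
$$
where $Z_\xi$ is the derivative of $X_2$ along $\xi$. The diagonal blocks of this equation are
\begin{equation}\label{deg2}
[M_i,S^i_\xi]=S^i_{X_1\xi}.
\end{equation}
Put $p=0$ and $P_i=M_i(0)$. Let $j\ne i$, and let $\xi$ have the single nonzero coordinate $\varphi_j=b$. By (\ref{eta}) and (\ref{S}), $S^i_\xi=\eta_j(0)\ad b$ at $p=0$. So (\ref{deg2}) becomes
\begin{equation}\label{der}
P_i[b,a]-[b,P_ia]=[P_jb,a],\qquad a,b\in\Mat_N,\quad j\ne i .
\end{equation}
In particular $P_1$ normalizes $\ad\Mat_N\cong\mathfrak{sl}_N$. All derivations of $\mathfrak{sl}_N$ are inner. After subtracting a suitable $\ad C$ from $X$, we may therefore assume that $P_1$ commutes with every $\ad b$.

Now (\ref{der}) with $i=1$ shows that $P_j$ takes scalar values for $j\ne1$. In (\ref{der}) with $i=2$, $j=1$, the left hand side is then scalar and the right hand side is traceless. Both vanish, so $P_1$ takes scalar values too. Using (\ref{der}) once more, we see that every $P_i$ vanishes on commutators, that is, on traceless matrices.

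{\it The linear term for all $p$.} We have shown that $X_1\xi=0$ if $\xi$ has constant traceless coefficients. By (\ref{deg2}), $M_i$ commutes with $S^i_\xi$ for such $\xi$. For traceless $b$, the choices $\xi=b$ and $\xi=b\ld^{-1}$ give the operators
$$
a\mapsto(\eta_i-\delta_{k,1})(ab-ba),\qquad a\mapsto\eta_iy_i^{-1}(ab-e^{-p}ba).
$$
The scalar factors are nonzero by (\ref{generic}). Since $e^{-p}\ne1$ in $\C[[p]]$, the operator $M_i$ commutes separately with left and with right multiplication by $b$. These multiplications, together with the identity, generate $\mathrm{End}(\Mat_N)$. Hence $M_i$ is scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-complete}]
Let $X$ be a symmetry. By Lemma \ref{l-linear}, after subtracting a multiple of $\be$ and some $\ad C$, we may assume that $X_0=0$ and that the blocks of $X_1$ are scalar. For $g\in GL_N$, the conjugate of $X$ by $g$ is a symmetry with the same constant and linear terms. By Lemma \ref{l-rigid} it equals $X$.

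Thus $X$ is equivariant. It is therefore tangent to the scalar fields, and restricts there to a symmetry of the scalar equation. By Lemma \ref{l-scalar} this restriction is a finite combination of $\be$ and the $\pal_I$. The field $\be$ does not occur, because $X$ and the $\pal_I$ vanish at the base point. Let $X'$ be the same combination of the matrix flows $\pal_I$.

The symmetry $X-X'$ is equivariant and vanishes on scalar fields. Its linear term has the form given in Lemma \ref{l-linear}. Equivariance forces $\ad C=0$, and vanishing on scalar fields forces $\theta_i=0$. By Lemma \ref{l-rigid}, $X=X'$. The sum in the theorem is direct by Lemma \ref{l-scalar}, since $\ad C$ vanishes on scalar fields.
\end{proof}

\section{The extended hierarchy and the non-abelian Toda lattice}

Let $k=m=1$ and $L=\ld+v+U\ld^{-1}$. We return to the discrete system (\ref{lattice}). Let $\mathcal A$ be the algebra generated by the entries of $v_s$, $U_s$ and by $(\det U_s)^{-1}$, $s\in\Z$. A {\it lattice symmetry} is a derivation of $\mathcal A$ that commutes with the shift and with (\ref{lattice}).

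\begin{cor}
For every $N$, each lattice symmetry of (\ref{lattice}) is a finite linear combination of the Lax flows $[(L^q)_+,L]$, $q\ge1$, the field $\be$, and a field $\ad C$.
\end{cor}

\begin{proof}
The substitution $v_s\mapsto\ld^s(v)$, $U_s\mapsto\ld^s(e^u)$ embeds $\mathcal A$ in $\cR$. Indeed, let $f$ be in its kernel, and take polynomial functions $v(x)$, $u(x)$ with $u(0)\in\cU$. The value of $f$ at $v_s=v(s\ve)$, $U_s=e^{u(s\ve)}$ is an entire function of $\ve$ with zero Taylor series. It therefore vanishes at $\ve=1$, and polynomial interpolation gives $f=0$.

So a lattice symmetry defines a symmetry in the sense of Section 5. The fields $\pal_{-1,q}$, $\be$ and $\ad C$ are those listed in the corollary, and they preserve $\mathcal A$. By Theorem \ref{t-complete}, it remains to show that a finite sum $\sum_q\gamma_q\pal_{0,q}$ that preserves $\mathcal A$ is zero.

The automorphism $u\mapsto u+2\pi i$ of $\cR$ fixes $\mathcal A$. By the uniqueness in Theorem \ref{t-log}, it fixes $\cD$ and sends $\bD$ to $\bD+2\pi i$. Hence it adds $2\pi i\,\pal_{-1,q-1}L$ to $\pal_{0,q}L$. The flows are linearly independent, so $\gamma_q=0$ for $q\ge1$. Finally, the entries of $\pal_{0,0}v=D(v)$ are not in $\mathcal A$. Their symbol is $p$, whereas the linearization of an element of $\mathcal A$ at a constant point has a symbol that is a Laurent polynomial in $e^p$. So $\gamma_0=0$.
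\end{proof}

The original definition of the logarithmic flows in \cite{G,Z} uses the second local Poisson bracket of the scalar Toda equation, see \cite[Section 3]{CDZ}. We need only one property of that bracket: the functional $\int v\,dx$ generates $T$. We say that a local Hamiltonian operator for matrix fields {\it extends} the second bracket if the following holds. Whenever a functional has diagonal gradient at diagonal fields, its Hamiltonian vector field at those fields is the one given by $N$ copies of the scalar bracket.

\begin{cor}
For $N\ge2$, no local Hamiltonian operator for which $T$ is Hamiltonian extends the second bracket.
\end{cor}

\begin{proof}
The functional $\int v_{11}\,dx$ is conserved by $T$, since $T(v)=(\ld-1)(U)$. Its Hamiltonian vector field $X$ would thus be a symmetry. On diagonal fields, $X$ would act by the scalar Toda flow on the first entry and by zero on the others. But by Theorem \ref{t-complete}, on diagonal fields every symmetry acts on all diagonal entries by the same scalar vector field. Indeed, this is true of $\pal_I$ and $\be$, and $\ad C$ contributes only off-diagonal entries.
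\end{proof}

Local Hamiltonian operators of scalar lattices are known to become nonlocal in many non-abelian examples \cite{CW}. The corollary shows that for the second Toda bracket this cannot be avoided, even after interpolation, although the logarithmic flows themselves remain local. We do not know whether the tau functions of Section 4 have an enumerative meaning for $N>1$.

\end{document}
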